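\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\nm}[1]{\Vert #1\Vert}
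\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[2]{\smallskip\noindent #1. \textit{#2}:}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Analyticity and the sharp P\'eclet threshold]{Analyticity and the sharp P\'eclet threshold for a non-local advection-diffusion model of active particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a parabolic equation for active Brownian particles whose speed decreases linearly with the local density. Alasio, Guerand and Schulz showed that its solutions are smooth for positive times, and that they approach a constant when the P\'eclet number is small. We prove that every non-negative measure with spatial density at most one generates a unique solution, which is real analytic jointly in time, position and angle. The bounds on the derivatives do not depend on the datum, are uniform for large times, and have the optimal singularity at the initial time. We then find the exact condition for global convergence on tori of all sizes. If $|\Pe|\leq 4\sqrt{D_e}$, an entropy functional forces every solution to converge exponentially to a constant. If $|\Pe|>4\sqrt{D_e}$, a degree argument produces non-constant stationary states on every sufficiently large torus.
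\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:main}
\partial_t f+\Pe\,\dv\big((1-\rho)f\e(\theta)\big)=D_e\Delta f+\partial_\theta^2 f,\qquad \rho(t,x)=\int_0^{2\pi}f(t,x,\theta)\dd\theta,
\end{equation}
for the density $f$ of self-propelled particles at position $x\in\Omega=\RR^2/(L\ZZ)^2$ which point in the direction $\e(\theta)=(\cos\theta,\sin\theta)$, $\theta\in\TT=\RR/2\pi\ZZ$. Here $\Pe\in\RR$ is the \emph{P\'eclet number}, $D_e>0$ is the \emph{spatial diffusion coefficient}, and $\dv,\nabla,\Delta$ act on $x$ alone. Because particles slow down where they are crowded, \eqref{eq:main} is a basic model of motility-induced phase separation \cite{Speck,BBESmodel}.

\subsection*{Context}
Bruna, Burger, Esposito and Schulz \cite{BBES} constructed unique weak solutions for $L^2$ data, and very weak solutions for certain data which are singular in $\theta$. The work closest to ours is that of Alasio, Guerand and Schulz \cite{AGS}, who take $L=2\pi$. Using De Giorgi's method and repeated differentiation in time, they prove that these solutions are $C^\infty$ for $t>0$ \cite[Theorems 1 and 3]{AGS}. Their basic bound on $f$ is of order $t^{-13/4}$, with a constant that depends on the datum and on the final time, and their uniqueness result for very weak solutions starts from a positive time. Smoothness has since been extended to a related model with degenerate cross-diffusion \cite{BS,AS,Schulz}.

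The following is known about the long-time behaviour.
\begin{enumerate}
\item \textit{Small drift}: by \cite[Theorem 6]{AGS}, $f$ converges in $L^2$ to its average $\bar f$ if
\begin{equation}\label{eq:old}
|\Pe|<\frac{\min\{D_e,1\}}{2\sqrt2\,\pi C_P(1+\bar f)},
\end{equation}
where $C_P\geq1$ is a Poincar\'e constant. Larger P\'eclet numbers are left open there.
\item \textit{Linearised equation}: the stability of constants is studied in \cite{BBESmodel}, partly numerically. Coti Zelati, Ertzbischoff and G\'erard-Varet \cite{CEG} determine the linear stability threshold when the angular diffusion is small and $D_e=0$, and explain how spatial diffusion can be included. They also observe that, in the presence of a small spatial diffusion, linear instability implies non-linear instability.
\item \textit{Predictions from physics}: a moment closure \cite{Speck} and a lattice gas with two velocities \cite{KEBT} both lead to linear instability of the constant density $\phi$, on large domains, in the \emph{spinodal region}
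\begin{equation}\label{eq:spinodal}
\Pe^2(1-\phi)(2\phi-1)>2D_e .
\end{equation}
This region is non-empty exactly when $|\Pe|>4\sqrt{D_e}$, and its tip lies at $\phi=3/4$.
\end{enumerate}

\subsection*{Motivation and originality}
Linear stability does not exclude patterns of large amplitude. We prove that for $|\Pe|\leq4\sqrt{D_e}$ there are none: all solutions become uniform, whatever their mass and whatever the size of the torus. This range is more than $35$ times as wide as \eqref{eq:old}. We also show that it cannot be enlarged, by constructing non-constant stationary states throughout \eqref{eq:spinodal}. The convergence comes from adding the entropy of $\rho$ to the entropy of $f$, which cancels the non-linear part of the drift. Entropy methods were used for a mean-field model in \cite{BBESmodel} and, with a different functional, for the cross-diffusion model in \cite{BS}. We have not found the present functional, or a non-linear proof of the threshold, in the literature.

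On the side of regularity, we replace smoothness by analyticity, enlarge the class of data to the largest one compatible with $f\geq0$ and $\rho\leq1$, and obtain uniqueness from $t=0$. Proving analyticity through complex times and time-dependent translations is a classical idea \cite{Masuda,Angenent,GK}. What is particular to \eqref{eq:main} is that the argument closes in the norm of $L^\infty_xL^1_\theta$, which is at most one for all time. This is why our constants do not depend on the solution.

\subsection*{Plan of the paper}
The notion of solution and the results are given in \S\ref{sec:setup} and \S\ref{sec:results}. In \S\ref{sec:prelim} we collect linear estimates and prove uniqueness. Analyticity is established in \S\ref{sec:analytic}, convergence to equilibrium in \S\ref{sec:conv}, and the existence of non-constant stationary states in \S\ref{sec:stat}. Appendix \ref{sec:app} contains the proofs of three technical lemmas.

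\subsection*{Notations and functional setting}
We write $\Upsilon=\Omega\times\TT$, $\bxi=(x,\theta)$, $A=D_e\Delta+\partial_\theta^2$ and $k=2\pi/L$. For a function $h$ on $\Upsilon$ we set
\[
\rho_h=\int_\TT h\dd\theta,\qquad \nm{h}_X=\esssup_{x\in\Omega}\int_\TT|h(x,\theta)|\dd\theta .
\]
For a measure $h$, $\nm{h}_X$ is the least $M$ such that $|h|(B\times\TT)\leq M|B|$ for all Borel sets $B\subset\Omega$. Functions and measures on $\Upsilon$ are identified with their periodic extensions, and convolutions are taken over $\RR^3$. With the \emph{polarisation} $\p=\int_\TT f\e\dd\theta$, integration of \eqref{eq:main} in $\theta$ gives
\begin{equation}\label{eq:rho}
\partial_t\rho+\Pe\,\dv\big((1-\rho)\p\big)=D_e\Delta\rho .
\end{equation}

\subsection{Definitions and problem set-up}\label{sec:setup}

\begin{definition}[Admissible Data and Solutions]\label{def:sol}
A measure $f_0$ on $\Upsilon$ is \emph{admissible} if $f_0\geq0$ and $\nm{f_0}_X\leq1$. Its \emph{mean density} is $\phi=f_0(\Upsilon)/|\Omega|\in[0,1]$, and we put $\bar f=\phi/2\pi$. A \emph{solution} on $(0,T)$ with datum $f_0$ is a function $f\in L^1((0,T)\times\Upsilon)$ with $\rho\in L^\infty((0,T)\times\Omega)$ such that, for all $\varphi\in C_c^\infty([0,T)\times\Upsilon)$,
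\[
\int_0^T\!\!\int_\Upsilon f\big(\partial_t\varphi+A\varphi+\Pe(1-\rho)\e\cdot\nabla\varphi\big)\dd\bxi\dd t+\int_\Upsilon\varphi(0,\cdot)\dd f_0=0 .
\]
A \emph{stationary state} is a time-independent solution with admissible datum.
\end{definition}

The weak and very weak solutions of \cite{BBES,AGS} are solutions in this sense, and their data are admissible. The set of admissible measures is weakly-$*$ closed, so no other datum can be attained by a solution with $f\geq0$ and $\rho\leq1$.

\subsection{Main theorems}\label{sec:results}

We begin with regularity.

\begin{thm}[Analyticity and Universal Bounds]\label{thm:analytic}
For every admissible $f_0$ there is a function $f$ which, for each $T>0$, is the unique solution on $(0,T)$ with datum $f_0$. It satisfies $f\geq0$ and $\rho\leq1$, and it is real analytic on $(0,\infty)\times\Upsilon$. There is a constant $C$, depending only on $\Pe$ and $D_e$, such that
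\begin{equation}\label{eq:analytic}
\nm{\partial_t^n\partial_{\bxi}^\alpha f(t)}_{L^\infty(\Upsilon)}\leq C^{1+n+|\alpha|}\,n!\,\alpha!\,\min\{t,1\}^{-\frac12-n-\frac{|\alpha|}2}
\end{equation}
for all $t>0$, all integers $n\geq0$ and all multi-indices $\alpha$. For each pair $(n,\alpha)$, the power of $t$ is optimal.
\end{thm}

In particular, stationary states are analytic, with bounds that depend only on $\Pe$ and $D_e$. For the long-time behaviour we introduce, when $\phi>0$, the functional
\begin{equation}\label{eq:H}
\cH[f]=\int_\Upsilon f\log\frac{f}{\bar f}\dd\bxi+\int_\Omega\rho\log\frac\rho\phi\dd x .
\end{equation}
Both terms are non-negative by Jensen's inequality.

\begin{thm}[Convergence up to the Critical P\'eclet Number]\label{thm:conv}
Assume $|\Pe|\leq4\sqrt{D_e}$, and set
\[
\gamma=\frac{|\Pe|}{4\sqrt{D_e}},\qquad\lambda=\min\{1,D_ek^2\},\qquad\kappa=\lambda\Big(1-\gamma+\frac{\gamma\lambda}{10}\Big)>0 .
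\]
For each $j\geq0$ there is $C_j=C_j(\Pe,D_e,L)$ such that every solution with admissible datum satisfies
\begin{equation}\label{eq:conv}
\nm{f(t)-\bar f}_{C^j(\Upsilon)}\leq C_je^{-\kappa t}\qquad\text{for all }t\geq1 .
\end{equation}
If $\phi>0$, then also $\cH[f(t)]\leq e^{-2\lambda(1-\gamma)(t-s)}\cH[f(s)]$ for all $0<s\leq t$.
\end{thm}

To state the converse, fix $\phi\in(0,1)$, put $v=\Pe(1-\phi)$, and define for $q>0$
\begin{equation}\label{eq:Gamma}
\Gamma(q)=\cfrac{v^2/2}{1+D_eq^2+\cfrac{q^2v^2/4}{2^2+D_eq^2+\cfrac{q^2v^2/4}{3^2+D_eq^2+\cdots}}}\ .
\end{equation}

\begin{thm}[Non-constant Stationary States]\label{thm:stat}
Let $\phi\in(0,1)$ satisfy $(2\phi-1)\Gamma(k)>(1-\phi)D_e$. Then there is a stationary state of mean density $\phi$ for which $\rho$ is not constant. The hypothesis holds whenever
\begin{equation}\label{eq:explicit}
\Pe^2(1-\phi)(2\phi-1)>2D_e\Big(1+k^2\big(D_e+\tfrac1{16}\Pe^2(1-\phi)^2\big)\Big),
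\end{equation}
and hence at each point of the spinodal region \eqref{eq:spinodal} once $L$ is large enough.
\end{thm}

Taking $\phi=3/4$ and combining the last two theorems, we obtain the following.

\begin{cor}[Sharp Threshold]
Given $\Pe$ and $D_e$, the following are equivalent:
\begin{enumerate}
\item $|\Pe|\leq4\sqrt{D_e}$;
\item for every $L$, all solutions with admissible data converge to constants as $t\to\infty$;
\item for every $L$, all stationary states are constant.
\end{enumerate}
\end{cor}

\begin{rem}[A Fixed Torus]
Let $L=2\pi$, as in \cite{AGS}, and $D_e<16$. Then
\[
\Pe^2\leq16D_e\ \text{ gives convergence},\qquad \Pe^2>16D_e\,\frac{1+D_e}{1-D_e/16}\ \text{ gives non-constant states}.
\]
Letting $D_e\to0$ shows that the constant $4$ cannot be improved on this torus either. We do not determine the exact threshold for a given pair $(D_e,L)$, nor the stability of the states in Theorem \ref{thm:stat}.
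\end{rem}

\section{Preliminary Notions}\label{sec:prelim}

The heat kernel of $A$ on $\RR^3$ is
\[
K_z(\bxi)=\frac{1}{D_e(4\pi z)^{3/2}}\exp\Big(-\frac{x_1^2+x_2^2}{4D_ez}-\frac{\theta^2}{4z}\Big),
\]
and it is holomorphic for $\operatorname{Re}z>0$, $\bxi\in\CC^3$. The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}[Kernel Bounds]\label{lem:kernel}
There is $C=C(D_e)$ such that, if $|\arg z|<\pi/4$, $\bxi\in\RR^3$, and $a\in\CC^3$ satisfies $\max_j|a_j|\leq|z|^{1/2}$, then
\[
|K_z(\bxi+a)|+|z|^{1/2}|\nabla K_z(\bxi+a)|\leq CK_{4|z|}(\bxi).
\]
Moreover, for $0<t\leq4$ and periodic $h$,
\[
\nm{K_t*h}_X\leq\nm{h}_X,\qquad\nm{K_t*h}_{L^\infty}\leq\min\big\{\nm{h}_{L^\infty},\,Ct^{-1/2}\nm{h}_X\big\}.
\]
\end{lemma}

A function $f\in L^1((0,T)\times\Upsilon)$ with bounded $\rho$ is a solution if and only if, for a.e.~$t$,
\begin{equation}\label{eq:duhamel}
f(t)=K_t*f_0-\Pe\int_0^t\nabla K_{t-s}*\big((1-\rho)f\e\big)(s)\dd s,
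\end{equation}
where a scalar product is understood in the integrand. Indeed, the flux is integrable, and an $L^1$ distributional solution of $\partial_th=Ah$ with zero datum has vanishing Fourier coefficients. Formula \eqref{eq:duhamel} also shows that mass is conserved.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $f$ and $g$ be solutions on $(0,T)$ with the same datum, and assume that $\nm{g(t)}_X$ is bounded. Then $f=g$.
\end{lemma}

\begin{proof}
Put $w=f-g$ and $y(t)=\nm{w(t)}_{L^1(\Upsilon)}$, so that $y\in L^1(0,T)$. We have
\[
(1-\rho_f)f-(1-\rho_g)g=(1-\rho_f)w-\rho_wg,\qquad\nm{\rho_wg}_{L^1(\Upsilon)}\leq\nm{g}_X\,y .
\]
Hence \eqref{eq:duhamel} gives $y(t)\leq C\int_0^t(t-s)^{-1/2}y(s)\dd s$ for a.e.~$t$. Multiplying by $e^{-\mu t}$ and integrating,
\[
\int_0^Te^{-\mu t}y\dd t\leq C\sqrt{\pi/\mu}\int_0^Te^{-\mu t}y\dd t .
\]
For large $\mu$ this forces $y=0$.
\end{proof}

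\begin{lemma}[Negative Parts]\label{lem:negative}
If $h$ and $\mathbf b$ are smooth on $(0,T)\times\Upsilon$ and $\partial_th+\dv(h\mathbf b)=Ah$, then $\int_\Upsilon h_-\dd\bxi$ is non-increasing in time.
\end{lemma}

\begin{proof}
The convex function $\beta(h)=\frac12(\sqrt{h^2+\varepsilon^2}-h)$ satisfies $h^2\beta''(h)\leq\varepsilon/2$. Therefore
\[
\ddt\int_\Upsilon\beta(h)\dd\bxi\leq\int_\Upsilon\beta''(h)\big(h\mathbf b\cdot\nabla h-D_e|\nabla h|^2\big)\dd\bxi\leq\frac{\varepsilon}{8D_e}\int_\Upsilon|\mathbf b|^2\dd\bxi .
\]
Integrate between two positive times and let $\varepsilon\to0$.
\end{proof}

We shall also use two classical inequalities. The first follows from the local Harnack inequality \cite{Moser,AronsonSerrin} along a finite chain of cylinders. The second is the sharp inequality on the circle \cite{Weissler}, rescaled and tensorised \cite[Ch.~5]{BGL}.

\begin{lemma}[Harnack Inequality]\label{lem:harnack}
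Let $h\geq0$ be a smooth solution of $\partial_th-Ah+\mathbf b\cdot\nabla h+ch=0$ on $(t_0,\infty)\times\Upsilon$, where $|\mathbf b|+|c|\leq M$. For $t_0<t_1<t_2$ we have $\max h(t_1)\leq C\min h(t_2)$, with $C$ depending only on $M$, $D_e$, $L$, $t_1-t_0$ and $t_2-t_1$.
\end{lemma}

\begin{lemma}[Logarithmic Sobolev Inequality]\label{lem:lsi}
If $h$ is smooth and positive on $\Upsilon$, with average $\bar h$, then
\[
\int_\Upsilon h\log\frac h{\bar h}\dd\bxi\leq\frac1{2k^2}\int_\Upsilon\frac{|\nabla h|^2}h\dd\bxi+\frac12\int_\Upsilon\frac{|\partial_\theta h|^2}h\dd\bxi .
\]
\end{lemma}

\section{Analyticity of Solutions}\label{sec:analytic}

In this section, constants depend only on $\Pe$ and $D_e$ unless indicated otherwise.

\subsection{Holomorphic solutions for short times}
We construct directly the function that will turn out to be $f(z,\bxi+\sqrt z\,\bzeta)$, for complex $z$ and $\bzeta$. For $T_0\in(0,1]$ let
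\[
\Sigma=\{z\in\CC:0<|z|<T_0,\ |\arg z|<\pi/4\},\qquad B=\{\bzeta\in\CC^3:\max_j|\zeta_j|<1\},
\]
and write $[h]_z=\nm{h}_X+|z|^{1/2}\nm{h}_{L^\infty}$. Let $\cE$ be the real Banach space of continuous functions $u(z,\bzeta;\bxi)$ on $\Sigma\times B\times\Upsilon$ which are holomorphic in $(z,\bzeta)$, have finite norm
\[
\nm{u}_{\cE}=\sup_{\Sigma\times B}\,[u(z,\bzeta;\cdot)]_z,
\]
and satisfy
\begin{equation}\label{eq:shift}
u(t,\bzeta;\bxi)=u(t,0;\bxi+\sqrt t\,\bzeta)\in\RR\qquad\text{for real }t\in\Sigma\text{ and real }\bzeta\in B .
\end{equation}
Given an admissible $f_0$, define
\begin{align*}
u^0(z,\bzeta)&=K_z(\cdot+\sqrt z\,\bzeta)*f_0,\qquad\qquad N[u](z,\bzeta)=(1-\rho_u)\,u\,\e(\theta+\sqrt z\,\zeta_3),\\
\cF u(z,\bzeta)&=u^0(z,\bzeta)-\Pe\,z\int_0^1(\nabla K_{(1-s)z})\big(\cdot+(1-\sqrt s)\sqrt z\,\bzeta\big)*N[u](sz,\bzeta)\dd s .
\end{align*}

\begin{prop}[Holomorphic Fixed Point]\label{prop:fixed}
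There are $T_0$ and $C$, independent of $f_0$ and $L$, such that $\cF$ has a fixed point $u\in\cE$ with
\begin{equation}\label{eq:fixed}
\nm{u}_{\cE}\leq C,\qquad[(u-u^0)(z,\bzeta)]_z\leq C|z|^{1/2}\quad\text{on }\Sigma\times B .
\end{equation}
\end{prop}

\begin{proof}
\step{1}{Estimates} Lemma \ref{lem:kernel} and $\nm{f_0}_X\leq1$ give $\nm{u^0}_{\cE}\leq C_0$, with $C_0=C_0(D_e)$. Since $|\rho_h|\leq\nm{h}_X$, and $\e$ is bounded on the strip $|\operatorname{Im}\theta|\leq1$, for $u,\tilde u\in\cE$ we have
\[
\big[(N[u]-N[\tilde u])(z,\bzeta)\big]_z\leq CQ,\qquad Q:=(1+\nm{u}_{\cE}+\nm{\tilde u}_{\cE})\nm{u-\tilde u}_{\cE}.
\]
As $1-\sqrt s\leq\sqrt{1-s}$, Lemma \ref{lem:kernel} applies to the shifted kernel in $\cF$. Using also $[h]_z\leq s^{-1/2}[h]_{sz}$, we find
\begin{equation}\label{eq:lip}
\big[(\cF u-\cF\tilde u)(z,\bzeta)\big]_z\leq C|z|^{1/2}Q\int_0^1\frac{\mathrm{d}s}{\sqrt{s(1-s)}}=C\pi|z|^{1/2}Q .
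\end{equation}
Note that $\cF0=u^0$.

\step{2}{Invariance of $\cE$} The same kernel bounds dominate the integrals locally uniformly in $(z,\bzeta)$. Hence $\cF u$ is continuous, and it is holomorphic in $(z,\bzeta)$ by Morera's theorem. Now let $t$ and $\bzeta$ be real. An integral over $\TT$ is unchanged by a translation of $\theta$, so \eqref{eq:shift} gives
\[
N[u](st,\bzeta;\bxi)=N[u](st,0;\bxi+\sqrt{st}\,\bzeta).
\]
This translation and that of the kernel add up to $\sqrt t\,\bzeta$. Thus $\cF u$ satisfies \eqref{eq:shift}, and so does $u^0$.

\step{3}{Contraction} By \eqref{eq:lip}, for small $T_0=T_0(\Pe,D_e)$ the map $\cF$ sends the closed ball of radius $2C_0$ into itself and is a contraction there. Its fixed point satisfies \eqref{eq:fixed}, by \eqref{eq:lip} with $\tilde u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:analytic}}

\begin{proof}
Let $u$ be given by Proposition \ref{prop:fixed}, and put $f(t,\bxi)=u(t,0;\bxi)$. For $z=t$ and $\bzeta=0$, the identity $u=\cF u$ is \eqref{eq:duhamel}. Hence $f$ is a solution on $(0,T_0)$, and $\nm{f(t)}_X\leq C$.

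\step{1}{Cauchy estimates} Fix $t\in(0,T_0)$ and $\bxi\in\Upsilon$. The function $F(z,a)=u(z,a/\sqrt z;\bxi)$ is holomorphic near $(t,0)\in\CC\times\CC^3$. By \eqref{eq:shift}, it equals $f(z,\bxi+a)$ for real $(z,a)$. Thus $f$ is real analytic. If $t\leq\tau:=T_0/2$, then $F$ is holomorphic on the polydisc
\[
|z-t|<t/2,\qquad\max_j|a_j|<\sqrt{t/2},
\]
where $|F|\leq Ct^{-1/2}$. Cauchy's inequalities yield
\begin{equation}\label{eq:cauchy}
|\partial_t^n\partial_{\bxi}^\alpha f(t,\bxi)|\leq Ct^{-1/2}\,n!\,\alpha!\,(2/t)^{n+|\alpha|/2}\qquad\text{for }0<t\leq\tau .
\end{equation}

\step{2}{Admissibility is preserved} The function $K_t*f_0$ is non-negative, and its integral in $\theta$ is at most one. By \eqref{eq:fixed}, $\nm{f(t)-K_t*f_0}_X\leq Ct^{1/2}$. Therefore
\[
\int_\Upsilon f_-(t)\dd\bxi+\int_\Omega(1-\rho(t))_-\dd x\leq C|\Omega|t^{1/2}\longrightarrow0\qquad\text{as }t\to0 .
\]
Lemma \ref{lem:negative} applies to $f$ with $\mathbf b=\Pe(1-\rho)\e$. By \eqref{eq:rho}, it also applies to $1-\rho$ with $\mathbf b=-\Pe\,\p$. Both integrals thus vanish for all $t\in(0,T_0)$, which means that $f(t)$ is admissible.

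\step{3}{Continuation and uniqueness} Since $T_0$ is the same for all admissible data, we may restart the construction at the times $\tau,2\tau,\dots$. The pieces agree on their overlaps by Lemma \ref{lem:unique}. They form a global analytic solution with $f\geq0$ and $\nm{f(t)}_X\leq1$, and by the same lemma there is no other solution. For $t>\tau$, we apply \eqref{eq:cauchy} at time $\tau$ to the solution with datum $f(t-\tau)$. This proves \eqref{eq:analytic}.

\step{4}{Optimality} By \eqref{eq:fixed} we have $|u-u^0|\leq C$. The argument of Step 1 then gives
\[
|\partial_t^n\partial_{\bxi}^\alpha(f-K_t*f_0)|\leq C_{n,\alpha}\,t^{-n-|\alpha|/2}\qquad\text{for }0<t\leq\tau .
\]
Choose $f_0=\mathbf 1_{(0,L/2)^2}\dd x\otimes\delta_0$, and let $W=K_1*(\mathbf 1_{(0,\infty)^2}\dd x\otimes\delta_0)$ on $\RR^3$. By the previous bound, parabolic scaling and Gaussian decay, for each $\bxi\in\RR^3$,
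\[
t^{\frac12+n+\frac{|\alpha|}2}\,(\partial_t^n\partial_{\bxi}^\alpha f)(t,\sqrt t\,\bxi)\longrightarrow A^n\partial_{\bxi}^\alpha W(\bxi)\qquad\text{as }t\to0 .
\]
The limit is not identically zero, because $\partial_{x_1}\partial_{x_2}W=K_1$ has a nowhere vanishing Fourier transform.
\end{proof}

\section{Convergence to Equilibrium}\label{sec:conv}

Replacing $\theta$ by $\theta+\pi$ changes the sign of $\Pe$, so we assume $\Pe\geq0$. We also assume $\phi>0$, since otherwise $f=0$. Constants may now depend on $L$ as well, but never on $f_0$.

By Theorem \ref{thm:analytic}, $f$ solves the equation of Lemma \ref{lem:harnack} with $\mathbf b=\Pe(1-\rho)\e$ and $c=-\Pe\,\e\cdot\nabla\rho$, and these coefficients are bounded independently of $f_0$ for $t\geq t_0>0$. As $f$ has average $\bar f$ at all times, it follows that $f>0$ for $t>0$. For $t\geq1$ we obtain moreover
\[
\bar f\leq\max f(t-\tfrac14)\leq C\min f(t),\qquad\max f(t)\leq C\min f(t+\tfrac14)\leq C\bar f,
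\]
that is,
\begin{equation}\label{eq:twosided}
C^{-1}\phi\leq f(t,\bxi)\leq C\phi\qquad\text{for }t\geq1 .
\end{equation}

\subsection{Entropy dissipation}
Let $g=f/\rho$, which is a probability density in $\theta$, and let $\m=\p/\rho=\int_\TT g\e\dd\theta$. We set
\begin{gather*}
J_x=\int_\Upsilon\rho\frac{|\nabla g|^2}g\dd\bxi,\qquad J_\theta=\int_\Upsilon\rho\frac{|\partial_\theta g|^2}g\dd\bxi,\qquad J_\rho=\int_\Omega\frac{|\nabla\rho|^2}\rho\dd x,\\
P=\int_\Omega\rho|\m|^2\dd x,\qquad R=\int_\Omega\rho\,\big|\m-\sqrt{D_e}\,\nabla\log\rho\big|^2\dd x,\qquad\cI=D_eJ_x+J_\theta+2D_eJ_\rho .
\end{gather*}
Since $\int_\TT\nabla g\dd\theta=0$, we have $\int_\Upsilon|\nabla f|^2/f\dd\bxi=J_x+J_\rho$. Applying Lemma \ref{lem:lsi} to $f$ and to $\rho$, we get
\begin{equation}\label{eq:lsi}
\cI\geq2\lambda\cH .
\end{equation}

\begin{lemma}[Entropy Identity]\label{lem:identity}
For every value of $\Pe$ and all $t>0$,
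\[
\ddt\cH=-\cI+\Pe\int_\Omega\m\cdot\nabla\rho\dd x .
\]
\end{lemma}

\begin{proof}
We test \eqref{eq:main} with $\log f$ and \eqref{eq:rho} with $\log\rho$. Using
\[
\int_\Upsilon(1-\rho)\e\cdot\nabla f\dd\bxi=\int_\Omega(1-\rho)\dv\p\dd x=\int_\Omega\p\cdot\nabla\rho\dd x,
\]
we find
\begin{align*}
\ddt\int_\Upsilon f\log f\dd\bxi&=-D_e(J_x+J_\rho)-J_\theta+\Pe\int_\Omega\rho\,\m\cdot\nabla\rho\dd x,\\
\ddt\int_\Omega\rho\log\rho\dd x&=-D_eJ_\rho+\Pe\int_\Omega(1-\rho)\,\m\cdot\nabla\rho\dd x .
\end{align*}
The sum of these two lines is the claim.
\end{proof}

\begin{lemma}[Control of the Polarisation]\label{lem:fisher}
We have $J_\theta\geq2P$ and $J_x\geq\int_\Omega\rho|\nabla\m|^2\dd x$.
\end{lemma}

\begin{proof}
Fix $x$ and expand $\sqrt g=(2\pi)^{-1/2}\sum_{n\in\ZZ}a_ne^{in\theta}$, where $a_{-n}=\overline{a_n}$ and $\sum|a_n|^2=1$. Then
\[
m_1+im_2=\sum_{n\in\ZZ}a_n\overline{a_{n+1}}=2\sum_{n\geq0}a_n\overline{a_{n+1}} .
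\]
By the Cauchy--Schwarz inequality,
\[
2|\m|^2\leq8\sum_{n\geq1}|a_n|^2\leq8\sum_{n\geq1}n^2|a_n|^2=4\int_\TT|\partial_\theta\sqrt g|^2\dd\theta=\int_\TT\frac{|\partial_\theta g|^2}g\dd\theta .
\]
Also $|\partial_{x_j}\m|^2\leq(\int_\TT|\partial_{x_j}g|\dd\theta)^2\leq\int_\TT|\partial_{x_j}g|^2/g\dd\theta$ for $j=1,2$. Multiply by $\rho$ and integrate.
\end{proof}

\begin{prop}[Decay of the Entropy]\label{prop:decay}
Let $0\leq\Pe\leq4\sqrt{D_e}$ and $\omega(t)=\min\rho(t)/\max\rho(t)$. Then, for all $t>0$,
\begin{equation}\label{eq:decay}
\ddt\cH\leq-2\lambda\Big(1-\gamma+\frac{\gamma\lambda}{10}\,\omega(t)\Big)\cH .
\end{equation}
\end{prop}

\begin{proof}
\step{1}{The critical dissipation} Let $\cD=\cI-4\sqrt{D_e}\int_\Omega\m\cdot\nabla\rho\dd x$. Lemma \ref{lem:identity} reads
\begin{equation}\label{eq:convex}
-\ddt\cH=(1-\gamma)\cI+\gamma\cD .
\end{equation}
Expanding the square in $R$ and using Lemma \ref{lem:fisher},
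\begin{equation}\label{eq:square}
\cD=D_eJ_x+(J_\theta-2P)+2R\geq D_eJ_x+2R\geq\lambda\big(k^{-2}J_x+R\big).
\end{equation}

\step{2}{Coercivity} Let $\overline\m$ be the average of $\m$ over $\Omega$. A gradient has average zero, so $\overline\m$ is also the average of $\m-\sqrt{D_e}\nabla\log\rho$. The Poincar\'e and Jensen inequalities give
\[
\int_\Omega|\m|^2\dd x=\int_\Omega|\m-\overline\m|^2\dd x+|\Omega||\overline\m|^2\leq\frac1{k^2}\int_\Omega|\nabla\m|^2\dd x+\int_\Omega\big|\m-\sqrt{D_e}\nabla\log\rho\big|^2\dd x .
\]
With Lemma \ref{lem:fisher} and \eqref{eq:square}, this implies $\omega P\leq k^{-2}J_x+R\leq\cD/\lambda$. On the other hand,
\[
\cI\leq\cD+4\sqrt{D_eJ_\rho P}\leq\cD+D_eJ_\rho+4P\leq\cD+\tfrac12\cI+4P .
\]
Since $\lambda\omega\leq1$, we conclude that $\cI\leq2\cD+8P\leq10\,\cD/(\lambda\omega)$. Inserting this bound and \eqref{eq:lsi} into \eqref{eq:convex} proves \eqref{eq:decay}.
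\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

\begin{proof}
The last assertion of the theorem follows from \eqref{eq:decay} by dropping the term with $\omega$. We prove \eqref{eq:conv}.

\step{1}{The entropy controls all derivatives} Let $w=f-\bar f$. Taylor's formula gives $f\log(f/\bar f)-w\geq w^2/(2\max f)$. Hence, by \eqref{eq:twosided}, $\nm{w(t)}_{L^2}^2\leq C\phi\,\cH[f(t)]$ for $t\geq1$. Next, $w$ solves the linear equation
\[
\partial_tw-Aw=-\Pe\,\dv\Big(\big((1-\rho)w-\bar f\rho_w\big)\e\Big),
\]
and all derivatives of $\rho$ are bounded for $t\geq1$ by \eqref{eq:analytic}. Differentiating up to $j$ times in $\bxi$ and testing with the corresponding derivative of $w$, we obtain
\[
\ddt\nm{w}_{H^j}^2+c\nm{w}_{H^{j+1}}^2\leq C_j\nm{w}_{H^j}^2\qquad\text{for }t\geq1,\ j\geq0 .
\]
Let $0<\delta\leq1$. The inequality at level $j$ gives a time in $(t,t+\delta)$ at which $\nm{w}_{H^{j+1}}\leq C_{j,\delta}\nm{w(t)}_{H^j}$. The inequality at level $j+1$ carries this bound to the time $t+\delta$. Iterating, and using the Sobolev embedding,
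\begin{equation}\label{eq:smoothing}
\nm{w(t+1)}_{C^j}\leq C_j\nm{w(t)}_{L^2}\leq C_j\big(\phi\,\cH[f(t)]\big)^{1/2}\qquad\text{for }t\geq1 .
\end{equation}

\step{2}{The rate} By \eqref{eq:twosided}, $\cH[f(1)]\leq C\phi$, and $\omega(t)\geq C^{-1}$ for $t\geq1$. So \eqref{eq:decay} gives $\cH[f(t)]\leq C\phi e^{-2ct}$ for $t\geq1$, with some $c>0$. By \eqref{eq:smoothing},
\[
1-\omega(t)\leq2\nm{\rho(t)/\phi-1}_{L^\infty}\leq Ce^{-ct}\qquad\text{for }t\geq2 .
\]
Thus $\int_1^\infty(1-\omega)\dd t\leq C$, and a second use of \eqref{eq:decay} yields $\cH[f(t)]\leq C\phi e^{-2\kappa t}$ for $t\geq1$. Now \eqref{eq:conv} follows from \eqref{eq:smoothing} when $t\geq2$, and from \eqref{eq:analytic} when $1\leq t\leq2$.
\end{proof}

\begin{rem}[Other Speed Laws]
The link with the spinodal region persists if $\Pe(1-\rho)$ is replaced by any smooth speed $V(\rho)>0$. Choose $\Phi$ with $\Phi''=V'/V+4D_e/(\rho V^2)$. For smooth positive solutions, the computation of Lemma \ref{lem:identity} gives
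\begin{align*}
-\ddt\Big(\int_\Upsilon f\log f\dd\bxi+\int_\Omega\Phi(\rho)\dd x\Big)={}&D_eJ_x+(J_\theta-2P)+2\int_\Omega\rho\Big|\m-\frac{D_e}V\nabla\log\rho\Big|^2\dd x\\
&+D_e\int_\Omega\frac{2D_e+V(\rho V)'}{\rho V^2}|\nabla\rho|^2\dd x .
\end{align*}
This is non-negative as long as $2D_e+V(\rho V)'\geq0$, which for $V=\Pe(1-\rho)$ is the negation of \eqref{eq:spinodal}. When $D_e=0$, $\Phi$ is the excess free energy of Tailleur and Cates \cite{TC}.
\end{rem}

\section{Stationary States}\label{sec:stat}

We look for stationary states which do not depend on $x_2$, as fixed points of a map acting on $\rho$. Comparing a global degree with the index of the constant state is a standard way to find patterns (see, \textit{e.g.}, \cite{LouNi}). For a different model of active particles, non-constant states were obtained by local bifurcation in \cite{RdW}.

\subsection{Two linear problems}
Both lemmas below are proved in Appendix \ref{sec:app}. The first is a known fact about non-coercive equations (\textit{cf.}~\cite{DV}), and the second uses the method of continued fractions \cite{Risken}.

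\begin{lemma}[Sign of Stationary Solutions]\label{lem:sign}
Let $a$ be a constant positive definite matrix and $\mathbf b$ a bounded vector field on a flat torus. If $w\in H^1$ is a weak solution of $\dv(a\nabla w-w\mathbf b)=0$, with derivatives taken in all variables of the torus, then either $w>0$ a.e.~or $w\leq0$ a.e. In particular, $\int w>0$ implies $w>0$ a.e., and $\int w=0$ implies $w=0$.
\end{lemma}

\begin{lemma}[Angular Problem]\label{lem:fraction}
Let $v\neq0$. The fraction \eqref{eq:Gamma} converges, $\Gamma$ is strictly decreasing, and
\begin{equation}\label{eq:Gammabounds}
\frac{v^2/2}{1+q^2(D_e+v^2/16)}\leq\Gamma(q)\leq\frac{v^2/2}{1+D_eq^2}.
\end{equation}
For $q>0$, the equation $(D_eq^2-\partial_\theta^2+iqv\cos\theta)h_q=1$ has a unique solution $h_q\in H^1(\TT;\CC)$, whose average is $q^{-2}(D_e+\Gamma(q))^{-1}$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:stat}}

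\begin{proof}
By \eqref{eq:Gammabounds}, condition \eqref{eq:explicit} implies the hypothesis of the theorem. Assume that hypothesis, so that $v\neq0$, and define
\[
r(q)=\frac{\phi}{1-\phi}\,\frac{\Gamma(q)}{D_e+\Gamma(q)} .
\]
The hypothesis says that $r(k)>1$, and $r$ decreases strictly to zero by Lemma \ref{lem:fraction}. Let $q_0$ be the largest integer multiple of $k$ with $r(q_0)>1$. Then $r(2q_0)\leq1$, and so
\begin{equation}\label{eq:modes}
r(q_0)>1>r(jq_0)\qquad\text{for all }j\geq3 .
\end{equation}
Put $\ell=2\pi/q_0$ and $\TT_\ell=\RR/\ell\ZZ$. Every $\ell$-periodic function is $L$-periodic.

\step{1}{The fixed-point map} Let $E$ be the space of even continuous functions $\sigma(x_1)$ on $\TT_\ell$ with average zero. For $\mu\in[0,1]$ and $\sigma\in E$, consider the linear problem
\begin{equation}\label{eq:frozen}
M_{\mu,\sigma}f:=-Af+\mu\,\Pe\,\partial_{x_1}\big((1-\phi-\sigma)f\cos\theta\big)=0\qquad\text{on }\TT_\ell\times\TT,
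\end{equation}
for $f\in H^1$ with average $\bar f$. Let $Z\subset H^1(\TT_\ell\times\TT)$ be the subspace of functions with average zero. The operator $M_{\mu,\sigma}:Z\to Z'$ is a compact perturbation of the isomorphism $-A$. It is injective by Lemma \ref{lem:sign}, hence invertible. Thus \eqref{eq:frozen} has the unique solution
\[
f_{\mu,\sigma}=\bar f-M_{\mu,\sigma}^{-1}(M_{\mu,\sigma}\bar f).
\]
It depends smoothly on $(\mu,\sigma)$, and it is positive a.e.~by Lemma \ref{lem:sign}. By uniqueness, it is invariant under $(x_1,\theta)\mapsto(-x_1,\theta+\pi)$. We can therefore define
\[
\cT_\mu:E\to E,\qquad\cT_\mu(\sigma)=\int_\TT f_{\mu,\sigma}\dd\theta-\phi .
\]
For $\sigma$ in a bounded set, testing \eqref{eq:frozen} with $f=f_{\mu,\sigma}$ and using Ehrling's inequality gives
\[
\nm{\nabla_{\bxi}f}_{L^2}\leq C\nm{f}_{L^2}\leq\tfrac12\nm{\nabla_{\bxi}f}_{L^2}+C'\nm{f}_{L^1}.
\]
The last norm equals $\ell\phi$, because $f$ is positive. So $\cT_\mu(\sigma)$ is bounded in $H^1(\TT_\ell)$, and $(\mu,\sigma)\mapsto\cT_\mu(\sigma)$ is compact.

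\step{2}{A priori bound} Suppose that $\sigma=\cT_\mu(\sigma)$. Then $f=f_{\mu,\sigma}$ has density $\rho=\phi+\sigma\geq0$, and $p_1=\int_\TT f\cos\theta\dd\theta$ is bounded, since $|p_1|\leq\rho$. Integrating \eqref{eq:frozen} in $\theta$,
\[
\partial_{x_1}\big(D_e\partial_{x_1}(1-\rho)+\mu\,\Pe\,p_1(1-\rho)\big)=0 .
\]
As $1-\rho$ has the positive average $1-\phi$, Lemma \ref{lem:sign} gives $\rho\leq1$. In particular $\nm{\sigma}_{L^\infty}\leq1$. When $\mu=1$, it also follows that $f$ is a stationary state of mean density $\phi$. It therefore suffices to find a non-zero fixed point of $\cT:=\cT_1$. \emph{Assume from now on that there is none.}

\step{3}{Global degree} Write $E=E_+\oplus E_-$, where $E_\pm=\{\sigma\in E:\sigma(\cdot+\ell/2)=\pm\sigma\}$. We use the equivalent norm $\nm{\sigma}=\max\{\nm{\sigma_+}_{L^\infty},\nm{\sigma_-}_{L^\infty}\}$, and denote its open balls about $0$ by $B_\delta$. The maps $\cT_\mu$ commute with translation by $\ell/2$, so they preserve $E_+$. Also $\cT_0=0$, and by Step 2 all fixed points satisfy $\nm{\sigma}\leq1$. Homotopy invariance of the Leray--Schauder degree \cite[\S8]{Deimling} on $B_2$, followed by excision, gives
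\begin{equation}\label{eq:degree}
\deg(I-\cT,B_\delta,0)=\deg\big((I-\cT)|_{E_+},B_\delta\cap E_+,0\big)=1\qquad\text{for all }\delta\in(0,2].
\end{equation}

\step{4}{Linearisation} We have $f_{1,0}=\bar f$. The derivative $w$ of $f_{1,\sigma}$ at $0$ in the direction $\sigma$ is the solution in $Z$ of
\[
-Aw+v\cos\theta\,\partial_{x_1}w=\Pe\,\bar f\cos\theta\,\partial_{x_1}\sigma .
\]
For $\sigma=e^{iqx_1}$ with $q=jq_0$, $j\geq1$, substitution shows that this equation is solved by
\[
w=\frac{\bar f}{1-\phi}\big(1-D_eq^2h_q(\theta)\big)e^{iqx_1}.
\]
By Lemma \ref{lem:fraction}, $\int_\TT w\dd\theta=r(q)e^{iqx_1}$. Taking real parts, the compact operator $\cT'(0)$ is the Fourier multiplier
\[
\cos(jq_0x_1)\longmapsto r(jq_0)\cos(jq_0x_1).
\]
The space $E_-$ corresponds to odd $j$. By \eqref{eq:modes}, $I-\cT'(0)$ is invertible on $E_-$, and $\cT'(0)|_{E_-}$ has exactly one eigenvalue larger than $1$, which is algebraically simple. The degree of an invertible operator $I-K$ on a ball, with $K$ linear and compact, is $(-1)^\beta$, where $\beta$ counts the real eigenvalues of $K$ above $1$ with algebraic multiplicity \cite[\S8]{Deimling}. Hence
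\begin{equation}\label{eq:index}
\deg\big((I-\cT'(0))|_{E_-},B_\delta\cap E_-,0\big)=-1 .
\end{equation}

\step{5}{Contradiction} The mode $j=2$ may be neutral, so we linearise only in the direction of $E_-$. Let
\[
\mathcal R(\sigma)=\cT(\sigma)-\cT(\sigma_+)-\cT'(0)\sigma_- .
\]
Since $\cT$ is $C^1$, we have $\nm{\mathcal R(\sigma)}\leq\varepsilon(\delta)\nm{\sigma_-}$ on $\overline{B_\delta}$, where $\varepsilon(\delta)\to0$ as $\delta\to0$. Consider the compact homotopy
\[
\mathcal S_\nu(\sigma)=\cT(\sigma_+)+\cT'(0)\sigma_-+\nu\mathcal R(\sigma),\qquad\nu\in[0,1],
\]
for which $\mathcal S_1=\cT$. A fixed point of $\mathcal S_\nu$ in $\overline{B_\delta}$ satisfies $(I-\cT'(0))\sigma_-=\nu\mathcal R(\sigma)_-$. For small $\delta$ this forces $\sigma_-=0$. Then $\sigma=\cT(\sigma)$, so $\sigma=0$ by our assumption. Thus the degree of $I-\mathcal S_\nu$ on $B_\delta$ does not depend on $\nu$.

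The map $\mathcal S_0$ is the Cartesian product of $\cT|_{E_+}$ and $\cT'(0)|_{E_-}$, so its degree is the product of the degrees of the two factors. By \eqref{eq:degree} and \eqref{eq:index},
\[
1=\deg(I-\mathcal S_1,B_\delta,0)=\deg(I-\mathcal S_0,B_\delta,0)=1\cdot(-1).
\]
This contradiction completes the proof.
\end{proof}

\appendix

\section{Proofs of Technical Lemmas}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:kernel}}
Let $y\in\RR$, $b\in\CC$ with $|b|\leq|z|^{1/2}$, and $Y=|y||z|^{-1/2}$. Since $|\arg z|<\pi/4$,
\[
\operatorname{Re}\frac{(y+b)^2}z\geq\frac{Y^2}{\sqrt2}-2Y-1\geq\frac{Y^2}2-6 .
\]
Applying this in each coordinate gives $|K_z(\bxi+a)|\leq CK_{2|z|}(\bxi)$. The gradient carries an extra factor of size at most $C|z|^{-1/2}(1+|x||z|^{-1/2})$, and the bracket is absorbed on passing from $K_{2|z|}$ to $K_{4|z|}$.

For the second part, $K_t$ is the product of a probability density in $x$ and a probability density in $\theta$. This gives the contraction property in $X$ and in $L^\infty$. The $2\pi$-periodisation of the factor in $\theta$ is bounded by $Ct^{-1/2}$ for $t\leq4$, which gives the remaining bound. \qed

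\subsection{Proof of Lemma \ref{lem:sign}}
Test the equation with $w_+/(\varepsilon+w_+)$, where $\varepsilon>0$, and put $\psi_\varepsilon=\log(1+w_+/\varepsilon)$. After division by $\varepsilon$ we obtain
\[
\int a\nabla\psi_\varepsilon\cdot\nabla\psi_\varepsilon=\int\frac{w_+}{\varepsilon+w_+}\,\mathbf b\cdot\nabla\psi_\varepsilon .
\]
So $\nm{\nabla\psi_\varepsilon}_{L^2}$ is bounded independently of $\varepsilon$. Suppose that $\{w\leq0\}$ has positive measure. Every $\psi_\varepsilon$ vanishes on this set, so Poincar\'e's inequality bounds $\nm{\psi_\varepsilon}_{L^2}$ as well. But $\psi_\varepsilon\uparrow\infty$ on $\{w>0\}$ as $\varepsilon\downarrow0$, and therefore $\{w>0\}$ is a null set. \qed

\subsection{Proof of Lemma \ref{lem:fraction}}
The sesquilinear form of the equation has real part $\int_\TT(|\partial_\theta h|^2+D_eq^2|h|^2)\dd\theta$, so it is coercive. By the Lax--Milgram and C\'ea lemmas, $h_q$ exists, is unique, and is the limit in $H^1$ of its Galerkin approximations $\sum_{|n|\leq N}c_ne^{in\theta}$. These are even in $\theta$ by uniqueness. With $b=qv/2$ and $c_{N+1}=0$, their coefficients satisfy
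\[
D_eq^2c_0+2ibc_1=1,\qquad(n^2+D_eq^2)c_n+ib(c_{n-1}+c_{n+1})=0\quad\text{for }1\leq n\leq N .
\]
Define $G_{N+1}=0$ and $G_n=b^2/(n^2+D_eq^2+G_{n+1})$. Downward induction gives $ibc_n=G_nc_{n-1}$. Hence
\[
c_0=\frac1{D_eq^2+2G_1}=\frac1{q^2(D_e+\Gamma_N)},\qquad\Gamma_N=\frac{v^2/2}{1+D_eq^2+G_2},
\]
and $\Gamma_N$ is the $N$-th truncation of \eqref{eq:Gamma}. Since $0\leq G_2\leq q^2v^2/16$, the numbers $\Gamma_N$ obey \eqref{eq:Gammabounds}. As $c_0$ converges to the average of $h_q$, both $\Gamma_N$ and $G_2$ converge as $N\to\infty$. This proves everything except monotonicity.

For the latter, write
\[
G_n=\frac{v^2/4}{n^2q^{-2}+D_e+G_{n+1}q^{-2}},\qquad\frac{G_n}{q^2}=\frac{v^2/4}{n^2+D_eq^2+G_{n+1}} .
\]
By downward induction, $G_n$ is non-decreasing and $G_n/q^2$ is non-increasing in $q$. The limit of $G_2$ is thus non-decreasing in $q$, and so $\Gamma$ is strictly decreasing. \qed

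\end{document}
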